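\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Strichartz estimates in Wiener amalgam spaces]{A short proof of the Strichartz estimates in Wiener amalgam spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the homogeneous, dual and retarded Strichartz estimates of Cordero and Nicola in the Wiener amalgam spaces $W(L^p,L^q)$, for their whole range of exponents. The proof applies one almost orthogonality lemma twice. It uses no interpolation theory and does not assume the classical Strichartz estimates.
\end{abstract}

\maketitle

\section{Introduction}

Let $u(t)=e^{it\Delta}u_0$ be the solution of the free Schr\"odinger equation
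\[
i\partial_tu+\Delta u=0,\qquad u(0)=u_0,
\]
in $\R^d$, $d\geq1$. The propagator is unitary, and its kernel has modulus $(4\pi|t|)^{-d/2}$, so that
\begin{equation}\label{basic}
\|e^{it\Delta}f\|_{L^2}=\|f\|_{L^2},\qquad
\|e^{it\Delta}f\|_{L^\infty}\leq|t|^{-d/2}\|f\|_{L^1}.
\end{equation}
A pair $(q,r)$ is called \emph{admissible} when
\[
2\leq q,r\leq\infty,\qquad \frac2q+\frac dr=\frac d2,\qquad (q,r,d)\neq(2,\infty,2).
\]
For such pairs \eqref{basic} leads to the classical Strichartz estimate $\|u\|_{L^q_tL^r_x}\lesssim\|u_0\|_{L^2}$ and to its dual and retarded forms \cite{GV,KT,Str,Y}. The endpoint $q=2$ is due to Keel and Tao \cite{KT}.

Feichtinger's Wiener amalgam spaces $W(L^{p_1},L^{p_2})$ \cite{F} use one exponent, $p_1$, for local integrability and another, $p_2$, for decay. Continuing their work in \cite{CN1}, Cordero and Nicola showed that the local and the global exponents in the Strichartz estimates can be chosen almost independently. Our purpose is to give a simple proof of their result, \cite[Theorem 1.1]{CN}.

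\begin{theorem}[Cordero--Nicola]\label{main}
Suppose that $q_1,r_1\in[1,\infty]$ and $q_2,r_2\in[2,\infty]$ satisfy
\begin{equation}\label{range}
r_1\leq r_2,\qquad
\frac2{q_2}+\frac d{r_2}\leq\frac d2\leq\frac2{q_1}+\frac d{r_1},
\end{equation}
with $r_1,r_2<\infty$ if $d=2$, and $r_1\leq2d/(d-2)$ if $d\geq3$. Let $\tilde q_1,\tilde r_1,\tilde q_2,\tilde r_2$ be a second set of exponents subject to the same conditions. Then
\begin{gather}
\|e^{it\Delta}u_0\|_{W(L^{q_1},L^{q_2})_tW(L^{r_1},L^{r_2})_x}\lesssim\|u_0\|_{L^2},\label{hom}\\
\Big\|\int e^{-is\Delta}F(s)\,ds\Big\|_{L^2}\lesssim
\|F\|_{W(L^{\tilde q_1'},L^{\tilde q_2'})_tW(L^{\tilde r_1'},L^{\tilde r_2'})_x},\label{dual}
\end{gather}
and
\begin{multline}\label{ret}
\Big\|\int_{s<t}e^{i(t-s)\Delta}F(s)\,ds\Big\|_{W(L^{q_1},L^{q_2})_tW(L^{r_1},L^{r_2})_x}\\
\lesssim\|F\|_{W(L^{\tilde q_1'},L^{\tilde q_2'})_tW(L^{\tilde r_1'},L^{\tilde r_2'})_x}.
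\end{multline}
\end{theorem}

The proof in \cite{CN} has three stages. First, fixed-time estimates are established in the spaces $W(\mathcal FL^p,L^q)$. Next comes the case $(q_1,r_1)=(\infty,2)$. At the endpoint this requires a new version of the Keel--Tao argument, with a dyadic decomposition in $t-s$, bilinear real interpolation, and real interpolation of vector-valued amalgam spaces. Finally, the general case is reached by complex interpolation with the classical estimates, which are taken as known. The survey \cite{CZ} describes the same route, and we know of no other proof in the literature. For further estimates in amalgam spaces, see \cite{KKS,T}.

Our argument needs no fixed-time estimate beyond \eqref{basic} and no interpolation. Say that a function has \emph{scale} $\lambda$ if it vanishes outside a set of measure at most $\lambda^{d/2}$. By \eqref{basic}, waves emitted by sources of scales $\lambda$ and $\mu$ are almost orthogonal when the emission times are much more than $\sqrt{\lambda\mu}$ apart. Lemma \ref{ao} sums these interactions, and a first application of it gives the classical estimates. The main observation is that \emph{the hypotheses of this lemma survive integration over unit time intervals}, provided that all scales $\lambda\leq1$ are merged into one piece. That piece is controlled by the classical estimate for the local exponents. A second application of the same lemma, with the global exponents, then gives Theorem \ref{main}. This covers \eqref{ret} for two unrelated sets of exponents, including the case $q_2=\tilde q_2=2$.

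The tools we use have the following origins. The bilinear formulation and the splitting into scales are from Keel and Tao \cite{KT}, and Lemma \ref{ao} is an elementary relative of their abstract Theorem 10.1. In its proof, each pair of scales is treated by cutting the time integral once, into a near and a far part. This idea is due to Hadama and Toyoshima \cite{HT}, and our cutoff is the one Hadama \cite{H} used to reprove the endpoint estimate of \cite{KT}; see also \cite{MZ}. We bound the near part directly, so the absorption argument and the Lorentz spaces of \cite{H} are not needed. Unequal exponents are handled by the bisection argument of Christ and Kiselev \cite{CK}. Combining estimates on unit time intervals with decay between distant intervals is also a familiar device; see, for example, \cite{B}.

Section \ref{sec2} replaces the amalgam norms by a norm built from spatial Lebesgue norms. Section \ref{sec3} contains the splitting into scales, and Section \ref{sec4} the rest of the proof.

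\medskip\noindent\textbf{Notation.}
We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\R^d)$, $\|\cdot\|_p$ for the $L^p$ norm, and $p'$ for the exponent conjugate to $p$. A set $E$ has measure $|E|$ and characteristic function $\chi_E$. The space $L^\infty_c$ consists of the bounded measurable functions with compact support. The letters $\lambda,\mu$ range over $\{2^j:j\in\Z\}$, and $I_n=[n,n+1)$. Constants implicit in $\lesssim$ depend only on $d$ and the exponents.

\section{Wiener amalgam spaces}\label{sec2}

We use the discrete norm
\[
\|f\|_{W(L^{p_1},L^{p_2})}=\Big\|\big(\|f\|_{L^{p_1}(k+[0,1)^d)}\big)_{k\in\Z^d}\Big\|_{\ell^{p_2}},
\]
which is equivalent to the norm defined with a window function \cite{F,FS}. It is nondecreasing in $p_1$, nonincreasing in $p_2$, and equal to $\|f\|_p$ when $p_1=p_2=p$.

Put $X=W(L^{q_1},L^{q_2})_tW(L^{r_1},L^{r_2})_x$, where the norm in $x$ is taken first, and let $X'$ be the space with the four conjugate exponents. These are iterated Lebesgue spaces. Hence the converse of H\"older's inequality \cite{BP} gives, for locally integrable $u$,
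\begin{equation}\label{converse}
\|u\|_X=\sup\Big\{\Big|\iint u\,\overline G\,dx\,dt\Big|:\ G\in L^\infty_c,\ \|G\|_{X'}\leq1\Big\}.
\end{equation}

Given two admissible pairs, a local one $(q_0,r_0)$ and a global one $(q,r)$, we set
\begin{equation}\label{Y}
\begin{gathered}
N_n(F)=\|F\|_{L^{q_0'}(I_n;L^{r_0'})}+\|F\|_{L^1(I_n;L^{r'})},\\
\|F\|_Y=\big\|(N_n(F))_{n\in\Z}\big\|_{\ell^{q'}}.
\end{gathered}
\end{equation}

\begin{lemma}\label{embed}
If $q_1,r_1,q_2,r_2$ are as in Theorem \ref{main}, the two admissible pairs can be chosen so that $\|F\|_Y\leq2\|F\|_{X'}$.
\end{lemma}

\begin{proof}
Take $r_0=\max\{r_1,2\}$. Take $r=r_2$ if $d\leq2$, and $r=\min\{r_2,2d/(d-2)\}$ if $d\geq3$. The hypotheses ensure that these exponents belong to admissible pairs $(q_0,r_0)$ and $(q,r)$. Both $r_0$ and $r$ lie in $[r_1,r_2]$, so $\|f\|_{r_0'}$ and $\|f\|_{r'}$ are at most $\|f\|_{W(L^{r_1'},L^{r_2'})}$.

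Either $r_0=r_1$ or $q_0=\infty$, and either $r=r_2$ or $q=2$. Thus \eqref{range} gives $q_0\geq q_1$ and $q\leq q_2$. This means $1\leq q_0'\leq q_1'$ and $q'\geq q_2'$, and the monotonicity of the norm in $t$ finishes the proof.
\end{proof}

\section{Fixed-time estimates}\label{sec3}

For $\rho>0$ let
\[
K_\rho(t)=\min\{1,(\rho/|t|)^{d/2}\},\qquad K_\rho(0)=1.
\]
If $f$ has scale $\lambda$, then $\|f\|_1\leq\lambda^{d/4}\|f\|_2$. If moreover $g$ has scale $\mu$, it follows from \eqref{basic} that
\begin{equation}\label{fixed}
|\langle e^{-is\Delta}f,e^{-it\Delta}g\rangle|\leq K_{\sqrt{\lambda\mu}}(t-s)\,\|f\|_2\|g\|_2.
\end{equation}
To use this bound we split functions into scales, as in \cite[Lemma 5.1]{KT}. For $f\in L^\infty_c(\R^d)$ let $f^*(\tau)=\min\{h\geq0:|\{|f|>h\}|\leq\tau\}$ be the decreasing rearrangement, and put
\[
E_\lambda=\{|f|>f^*(\lambda^{d/2})\},\qquad f_\lambda=f\chi_{E_\lambda\setminus E_{\lambda/2}}.
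\]

\begin{lemma}\label{split}
We have $f=\sum_\lambda f_\lambda$ almost everywhere. Both $f_\lambda$ and $\sum_{\mu\leq\lambda}f_\mu$ have scale $\lambda$. For every admissible pair $(q,r)$,
\begin{equation}\label{atoms}
\big\|(\lambda^{1/q}\|f_\lambda\|_2)_\lambda\big\|_{\ell^{r'}}\lesssim\|f\|_{r'}.
\end{equation}
\end{lemma}

\begin{proof}
The sets $E_\lambda$ increase with $\lambda$, satisfy $|E_\lambda|\leq\lambda^{d/2}$, and equal $\{f\neq0\}$ for large $\lambda$. This proves the first two assertions. Since $|f_\lambda|\leq f^*((\lambda/2)^{d/2})$ and $1/q+d/4=d/(2r')$,
\[
\big(\lambda^{1/q}\|f_\lambda\|_2\big)^{r'}\leq\lambda^{d/2}f^*\big((\lambda/2)^{d/2}\big)^{r'}
\lesssim\int_{(\lambda/4)^{d/2}}^{(\lambda/2)^{d/2}}f^*(\tau)^{r'}\,d\tau.
\]
These integrals add up to $\|f\|_{r'}^{r'}$.
\end{proof}

For $F\in L^\infty_c(\R^{1+d})$ we split at each time and write $F_\lambda(t)=(F(t))_\lambda$. The functions $F_\lambda$ are measurable, because $t\mapsto|\{|F(t)|>h\}|$ is measurable for each $h$. They vanish for large $\lambda$, and $\|F_\lambda(t)\|_2\leq\lambda^{d/4}\|F(t)\|_\infty$. Hence $\sum_\lambda F_\lambda$ converges absolutely to $F$ in $L^1_tL^2_x$.

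\section{Strichartz estimates}\label{sec4}

For $v,\tilde v,F,G\in L^1(\R;L^2)$ define
\[
B(v,\tilde v)=\iint_{s<t}\langle v(s),\tilde v(t)\rangle\,ds\,dt,\qquad
T(F,G)=B(e^{-it\Delta}F,e^{-it\Delta}G).
\]
We shall deduce Theorem \ref{main} from the following statement.

\begin{theorem}\label{bilinear}
Let $Y$ and $\tilde Y$ be defined by \eqref{Y} from arbitrary admissible pairs $(q_0,r_0),(q,r)$ and $(\tilde q_0,\tilde r_0),(\tilde q,\tilde r)$, respectively. For $F,G\in L^\infty_c$,
\[
\Big\|\int e^{-is\Delta}F(s)\,ds\Big\|_2\lesssim\|F\|_Y,\qquad
|T(F,G)|\lesssim\|F\|_Y\|G\|_{\tilde Y}.
\]
\end{theorem}

We begin with the almost orthogonality lemma. Its two hypotheses are modelled on \eqref{fixed} and \eqref{atoms}.

\begin{lemma}\label{ao}
Let $(q,r)$ and $(\tilde q,\tilde r)$ be admissible, and let $v=\sum_\lambda v_\lambda$ and $\tilde v=\sum_\lambda\tilde v_\lambda$ converge absolutely in $L^1(\R;L^2)$. Suppose that there are nonnegative measurable functions $a_\lambda,\tilde a_\lambda,A,\tilde A$ on $\R$ with the following properties.
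\begin{itemize}
\item[(i)] For all $\lambda,\mu,s,t$,
\[
|\langle v_\lambda(s),\tilde v_\mu(t)\rangle|\lesssim K_{\sqrt{\lambda\mu}}(t-s)\,a_\lambda(s)\tilde a_\mu(t).
\]
The same holds with tildes on both factors, and on neither.
\item[(ii)] If $r>2$, then $\|(\lambda^{1/q}a_\lambda(t))_\lambda\|_{\ell^{r'}}\lesssim A(t)$. If $r=2$, then $\|v(t)\|_2\lesssim A(t)$. The same holds with tildes.
\end{itemize}
Then
\begin{equation}\label{aoest}
\Big\|\int v(t)\,dt\Big\|_2\lesssim\|A\|_{q'},\qquad
|B(v,\tilde v)|\lesssim\|A\|_{q'}\|\tilde A\|_{\tilde q'}.
\end{equation}
\end{lemma}

\begin{proof}
Taking $s=t$ and $\lambda=\mu$ in (i) gives $\|v_\lambda(t)\|_2\lesssim a_\lambda(t)$. In particular, $v$ vanishes where $A$ does. The same is true with tildes.

\smallskip
\emph{Step 1: the bound for $B$ when $(q,r)=(\tilde q,\tilde r)$.}
If $r=2$, then $q'=1$ and the bound is immediate from (ii). If $r=\infty$, then $d=1$ and $q=4$. In this case we sum (i) over $\lambda,\mu$ and use (ii) to get
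\[
|B(v,\tilde v)|\lesssim\iint\frac{A(s)\tilde A(t)}{|t-s|^{1/2}}\,ds\,dt\lesssim\|A\|_{4/3}\|\tilde A\|_{4/3},
\]
where the last step is the Hardy--Littlewood--Sobolev inequality \cite[Chapter V]{St}.

Now let $2<r<\infty$. We use Young's inequality in the form
\[
\iint K(t-s)a(s)b(t)\,ds\,dt\leq\|K\|_{q/2}\|a\|_{q'}\|b\|_{q'}.
\]
Since $d/2-2/q=d/r>0$, direct integration gives, for $R\geq\rho$,
\begin{equation}\label{kernel}
\|K_\rho\|_{q/2}\lesssim\rho^{2/q},\qquad
\|K_\rho\|_{L^{q/2}(R,\infty)}\lesssim\rho^{2/q}(\rho/R)^{d/r}.
\end{equation}
Expanding the square and applying (i), we obtain for every interval $J$
\begin{equation}\label{single}
\Big\|\int_Jv_\lambda(s)\,ds\Big\|_2^2\lesssim\lambda^{2/q}\|a_\lambda\|_{L^{q'}(J)}^2.
\end{equation}

Fix $\lambda\leq\mu$ and put $\theta=(\lambda/\mu)^{1/4}$ and $R=\theta\mu$, so that $\sqrt{\lambda\mu}=\theta R$. As in \cite{H}, we cut the integral defining $B(v_\lambda,\tilde v_\mu)$ at $t-s=R$. By (i) and \eqref{kernel}, the part $t-s>R$ is bounded by a constant times
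\[
\theta^{d/r}(\lambda\mu)^{1/q}\|a_\lambda\|_{q'}\|\tilde a_\mu\|_{q'}.
\]
By \eqref{single}, the other part satisfies
\begin{align*}
\Big|\int\Big\langle\int_{t-R}^tv_\lambda(s)\,ds,\tilde v_\mu(t)\Big\rangle\,dt\Big|
&\lesssim\lambda^{1/q}\int\|a_\lambda\|_{L^{q'}(t-R,t)}\,\tilde a_\mu(t)\,dt\\
&\leq\lambda^{1/q}\,\|a_\lambda^{q'}\ast\chi_{[0,R]}\|_{q/q'}^{1/q'}\,\|\tilde a_\mu\|_{q'}\\
&\leq(\lambda R)^{1/q}\|a_\lambda\|_{q'}\|\tilde a_\mu\|_{q'}.
\end{align*}
Here we used H\"older's inequality and then Young's inequality, with $q/q'\geq1$. Note that $(\lambda R)^{1/q}=\theta^{1/q}(\lambda\mu)^{1/q}$.

The case $\lambda>\mu$ is symmetric: one applies \eqref{single} to $\tilde v_\mu$ on $(s,s+R)$. With $\varepsilon=\frac14\min\{1/q,d/r\}>0$ we therefore have
\[
|B(v,\tilde v)|\lesssim\sum_{\lambda,\mu}\min\Big\{\frac\lambda\mu,\frac\mu\lambda\Big\}^{\varepsilon}x_\lambda\tilde x_\mu
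\lesssim\|x\|_{\ell^2}\|\tilde x\|_{\ell^2},
\]
where $x_\lambda=\lambda^{1/q}\|a_\lambda\|_{q'}$ and $\tilde x_\mu=\mu^{1/q}\|\tilde a_\mu\|_{q'}$. As $q',r'\leq2$, Minkowski's inequality and (ii) give
\[
\|x\|_{\ell^2}\leq\Big\|\,\|(\lambda^{1/q}a_\lambda(t))_\lambda\|_{\ell^2}\Big\|_{L^{q'}_t}\lesssim\|A\|_{q'},
\]
and likewise for $\tilde x$. This completes Step 1.

\smallskip
\emph{Step 2: the remaining bounds.}
The hypotheses are preserved when all the functions are multiplied by $\chi_J$, where $J$ is an interval. Step 1 thus yields
\begin{equation}\label{interval}
\Big\|\int_Jv(t)\,dt\Big\|_2^2=2\operatorname{Re}B(\chi_Jv,\chi_Jv)\lesssim\|A\|_{L^{q'}(J)}^2,
\end{equation}
and the same with tildes. For $J=\R$ this is the first bound in \eqref{aoest}.

It remains to bound $B$ when $q\neq\tilde q$, in which case $\gamma=1/q'+1/\tilde q'>1$. We argue as in \cite{CK}. Normalize $\|A\|_{q'}=\|\tilde A\|_{\tilde q'}=1$, and let $\omega$ be the probability measure $\frac12(A^{q'}+\tilde A^{\tilde q'})\,dt$. Bisect $\R$ repeatedly, so that the $j$th generation consists of $2^j$ intervals of $\omega$-measure $2^{-j}$. Up to an $\omega\otimes\omega$-null set, $\{s<t\}$ is the disjoint union of the rectangles $J_-\times J_+$, where $J_-$ and $J_+$ are the left and right halves of a bisected interval. On that null set $\langle v(s),\tilde v(t)\rangle$ vanishes Lebesgue almost everywhere. Generation $j\geq1$ gives $2^{j-1}$ rectangles, so \eqref{interval} implies
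\[
|B(v,\tilde v)|\leq\sum_{J_-\times J_+}\Big\|\int_{J_-}v\Big\|_2\Big\|\int_{J_+}\tilde v\Big\|_2
\lesssim\sum_{j\geq1}2^{j(1-\gamma)}\lesssim1.\qedhere
\]
\end{proof}

The first application of the lemma recovers the classical estimates of \cite{KT}.

\begin{corollary}\label{classical}
For admissible pairs $(q,r)$, $(\tilde q,\tilde r)$ and $F,G\in L^\infty_c$,
\[
\Big\|\int e^{-is\Delta}F(s)\,ds\Big\|_2\lesssim\|F\|_{L^{q'}_tL^{r'}_x},\qquad
|T(F,G)|\lesssim\|F\|_{L^{q'}_tL^{r'}_x}\|G\|_{L^{\tilde q'}_tL^{\tilde r'}_x}.
\]
\end{corollary}

\begin{proof}
Take $v_\lambda(t)=e^{-it\Delta}F_\lambda(t)$, $a_\lambda(t)=\|F_\lambda(t)\|_2$ and $A(t)=\|F(t)\|_{r'}$. Define the functions with tildes in the same way from $G$ and $\tilde r$. Then \eqref{fixed} gives (i). Condition (ii) is \eqref{atoms} for $r>2$, and unitarity for $r=2$.
\end{proof}

The second application is to functions that are constant on each interval $I_n$.

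\begin{proof}[Proof of Theorem \ref{bilinear}]
We merge the small scales by setting
\[
F^{(1)}=\sum_{\lambda\leq1}F_\lambda,\qquad F^{(\lambda)}=F_\lambda\quad(\lambda>1).
\]
By Lemma \ref{split}, $F^{(\lambda)}(t)$ has scale $\lambda$ for every $\lambda\geq1$. Also $|F^{(1)}|\leq|F|$. For $t\in I_n$ and $\lambda\geq1$ define
\[
v_\lambda(t)=\int_{I_n}e^{-is\Delta}F^{(\lambda)}(s)\,ds,\qquad
a_\lambda(t)=\begin{cases}
\|F\|_{L^{q_0'}(I_n;L^{r_0'})},&\lambda=1,\\[2pt]
\|F_\lambda\|_{L^1(I_n;L^2)},&\lambda>1,
\end{cases}
\]
and $A(t)=N_n(F)$. For $\lambda<1$ put $v_\lambda=0$ and $a_\lambda=0$. Thus $v(t)=\int_{I_n}e^{-is\Delta}F(s)\,ds$ on $I_n$, and $\|A\|_{q'}=\|F\|_Y$. The functions with tildes are defined in the same way from $G$ and the exponents of $\tilde Y$.

For $t\in I_n$ and $\lambda\geq1$ we have
\begin{equation}\label{two}
\|v_\lambda(t)\|_2\lesssim a_\lambda(t),\qquad
\|F^{(\lambda)}\|_{L^1(I_n\times\R^d)}\leq\lambda^{d/4}a_\lambda(t).
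\end{equation}
The first inequality follows from unitarity if $\lambda>1$, and from Corollary \ref{classical} for the pair $(q_0,r_0)$ if $\lambda=1$. The second is H\"older's inequality in both cases.

We check (i), for which only $\lambda,\mu\geq1$ matter. The first bound in \eqref{two} gives $|\langle v_\lambda(s),\tilde v_\mu(t)\rangle|\lesssim a_\lambda(s)\tilde a_\mu(t)$, and this suffices when $|t-s|\leq4\sqrt{\lambda\mu}$. Otherwise $|t-s|>4$, so the intervals $I_m\ni s$ and $I_n\ni t$ are at distance at least $|t-s|/2$. Then \eqref{basic} and the second bound in \eqref{two} give
\[
|\langle v_\lambda(s),\tilde v_\mu(t)\rangle|\lesssim|t-s|^{-d/2}(\lambda\mu)^{d/4}a_\lambda(s)\tilde a_\mu(t),
\]
as required. The same reasoning applies with tildes on both factors or on neither.

As for (ii), if $r=2$ then $\|v(t)\|_2\leq\|F\|_{L^1(I_n;L^2)}\leq A(t)$ on $I_n$. If $r>2$, Minkowski's inequality and \eqref{atoms} give
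\[
\big\|(\lambda^{1/q}a_\lambda(t))_\lambda\big\|_{\ell^{r'}}
\lesssim a_1(t)+\int_{I_n}\|F(s)\|_{r'}\,ds=A(t).
\]

Lemma \ref{ao} now applies. Since $\int v(t)\,dt=\int e^{-is\Delta}F(s)\,ds$, it proves the first assertion of the theorem. It also gives $|B(v,\tilde v)|\lesssim\|F\|_Y\|G\|_{\tilde Y}$. Each square $I_m\times I_n$ with $m<n$ contributes the same amount to $B(v,\tilde v)$ as to $T(F,G)$, so
\[
T(F,G)-B(v,\tilde v)=\sum_n\Big(T(\chi_{I_n}F,\chi_{I_n}G)-\tfrac12\langle v(n),\tilde v(n)\rangle\Big).
\]
By Corollary \ref{classical} for the two local pairs, the $n$th term is bounded by a constant times $A(n)\tilde A(n)$. Since $q',\tilde q'\leq2$, the Cauchy--Schwarz inequality gives $\sum_nA(n)\tilde A(n)\leq\|F\|_Y\|G\|_{\tilde Y}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y$ and $\tilde Y$ be the norms given by Lemma \ref{embed} for the two sets of exponents. For $F,G\in L^\infty_c$ and $u_0\in L^2$, Theorem \ref{bilinear} gives $\|\int e^{-is\Delta}F(s)\,ds\|_2\lesssim\|F\|_{\tilde Y}$, as well as
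\begin{gather*}
\Big|\int\langle e^{it\Delta}u_0,G(t)\rangle\,dt\Big|
=\Big|\Big\langle u_0,\int e^{-it\Delta}G(t)\,dt\Big\rangle\Big|\lesssim\|u_0\|_2\|G\|_Y,\\
\Big|\int\Big\langle\int_{s<t}e^{i(t-s)\Delta}F(s)\,ds,G(t)\Big\rangle\,dt\Big|
=|T(F,G)|\lesssim\|F\|_{\tilde Y}\|G\|_Y.
\end{gather*}
By Lemma \ref{embed} and \eqref{converse}, these three inequalities imply \eqref{dual}, \eqref{hom} and \eqref{ret}, respectively.

Finally, let $F$ be any function for which the right-hand side of \eqref{dual} is finite. All exponents in the norm of $\tilde Y$ are finite, so the truncations $F^M=F\chi_{\{|F|+|t|+|x|\leq M\}}$ converge to $F$ in $\tilde Y$ by dominated convergence. By Theorem \ref{bilinear}, $\int_{s<t}e^{-is\Delta}F^M(s)\,ds$ then converges in $L^2$, uniformly in $t\leq\infty$. As usual, this limit defines the integrals in \eqref{dual} and \eqref{ret}. The inequalities above pass to the limit, and the proof is complete.
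\end{proof}

\begin{remark}
The condition $r_1\leq r_2$ enters only in Lemma \ref{embed}: Theorem \ref{bilinear} requires no relation between the local and the global pair. Moreover, the propagator enters only through the group law and \eqref{basic}. Theorem \ref{main} therefore holds for every strongly continuous unitary group on $L^2(\R^d)$ whose $L^1\to L^\infty$ norm is at most $C|t|^{-d/2}$ for all $t\neq0$.
\end{remark}

\end{document}
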